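\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\def\F{\mathcal{F}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\G{\Gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\nest}{\mathcal{N}}

\begin{document}
\title{The inner valency of edge-transitive bicirculants}
\author{Claude}
\date{Autonomous unpublished manuscript}

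\begin{abstract}
Let $\G$ be a finite connected edge-transitive graph with an automorphism that has exactly two orbits, of equal length, and suppose that some edge lies inside an orbit. We prove that the edges inside the orbits make up at least one third and at most two thirds of all edges. Both bounds are sharp. In particular, if one of the orbits induces a cycle, then the valency of $\G$ is at most $6$. This answers a question of Jajcay, Miklavi\v{c}, \v{S}parl and Vasiljevi\'c, and shows that Kov\'acs's list of four edge-transitive core-free Nest graphs remains complete when every valency $d\ge 6$ is allowed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Groups and graphs are finite throughout, and graphs are simple. A {\em bicirculant} is a graph with an automorphism $\rho$ that has exactly two orbits, these being of equal length. For $d\ge 3$, let $\F(d)$ be the family of $d$-regular bicirculants for which $\rho$ can be chosen so that one of its orbits induces a cycle; the notation is from \cite{KR}. For $d=3,4,5$ and $6$ one obtains the {\em generalised Petersen}, {\em Rose Window}, {\em Taba\v{c}jn} and {\em Nest graphs}, respectively. The edge-transitive members of the first three families were found in \cite{FGW,KKM,AHKOS}, and these results became ingredients of the classifications of arc-transitive bicirculants of valency at most $5$ (see, e.g., \cite{KKMW,AHK}). For arbitrary valency, Devillers et al.~\cite{DGJ} described the basic normal quotients of arc-transitive bicirculants.

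Jajcay et al.~\cite{JMSV} constructed infinitely many edge-transitive Nest graphs. Kov\'acs~\cite{K1} proved that only four edge-transitive Nest graphs are {\em core-free}, in the sense that $\la\rho\ra$ contains no non-trivial normal subgroup of the automorphism group, and he completed the classification for $\F(6)$ in \cite{K2}. For larger valencies, \cite[Question~1.1]{JMSV} asks which of the families $\F(d)$, $d>6$, have an edge-transitive member, and which have infinitely many. A computer search reported there found none with $7\le d\le 10$ and at most $100$ vertices, which led the authors to suggest that there may be none at all. Kov\'acs and Ruff~\cite{KR} confirmed this for graphs of twice odd order. As far as we know, the question has remained open for every $d>6$.

We settle it by means of an inequality that needs no assumption on the valency, on the core of $\la \rho\ra$, or on the shape of the subgraphs induced by the orbits.

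\begin{defi}
Let $\G$ be a regular bicirculant with respect to $\rho$. Each orbit of $\rho$ induces a regular subgraph, and counting the edges between the orbits shows that the two subgraphs have the same valency. We call it the {\em inner valency} of $\G$ with respect to $\rho$.
\end{defi}

Our main result reads as follows.

\begin{thm}\label{main}
Let $\G$ be a connected edge-transitive graph, and let $\rho$ be an automorphism of $\G$ with exactly two orbits, of equal length. Suppose that some edge has both ends in the same orbit. Then $\G$ is regular, and its valency $d$ and inner valency $r$ satisfy
$$
\frac{d}{3}\le r\le \frac{2d}{3}.
$$
\end{thm}

\begin{rem}
The graph $K_4$ has $(d,r)=(3,1)$ and the Petersen graph has $(d,r)=(3,2)$. Replacing each vertex by an independent set of size $t$, and each edge by $K_{t,t}$, gives edge-transitive bicirculants with $(d,r)=(3t,t)$ and $(3t,2t)$. So both bounds are attained for every $d$ divisible by $3$.
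\end{rem}

Taking $r=2$ answers the question of Jajcay et al., and extends the main theorems of both \cite{K1} and \cite{KR}.

\begin{cor}\label{cor-main}
Let $d\ge 3$.
\begin{enumerate}[{\rm (1)}]
\item The family $\F(d)$ contains an edge-transitive graph if and only if $d\le 6$.
\item If $d\ge 6$, then every edge-transitive core-free graph in $\F(d)$ is isomorphic to the complement of the Petersen graph, the Hamming graph $H(2,4)$, the Shrikhande graph, or the Nest graph denoted by $\nest(12;2,4,8;5)$ in {\rm\cite{JMSV,K1}}.
\end{enumerate}
\end{cor}

Consequently, the graphs listed in \cite{FGW,KKM,AHKOS,K2} are all the edge-transitive graphs in $\bigcup_{d\ge3}\F(d)$.

We borrow from \cite{KR,K1} the plan of studying a minimal block system with the help of M\"uller's theorem on primitive groups \cite{M} and the description of arc-transitive circulants \cite{K04,Li}. In those papers the cycle, and either the parity of the orbit length or the small valency, limit the possible configurations. Here we regard $(2r-d)/d$ as an average over the group, which can be estimated on subgroups and is unchanged by suitable quotients. The proof of Theorem~\ref{main} depends on the classification of finite simple groups through M\"uller's theorem, and we make no use of a computer.

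Section~\ref{sec:known} collects the facts about circulants and permutation groups that we need. The average just mentioned is introduced in Section~\ref{sec:omega}, where blocks of size $2$ are also treated. Section~\ref{sec:kernel} gives an estimate for the kernel of a minimal block system. Theorem~\ref{main} and Corollary~\ref{cor-main} are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:known}
\subsection{Graph theory}
If $\B$ is a partition of the vertex set of a graph $\G$, then $\G/\B$ is the graph on $\B$ in which two distinct classes are adjacent when an edge of $\G$ joins them. We write $\cay(Z,S)$ for the Cayley graph of a group $Z$ with connection set $S$. When $Z$ is cyclic, inversion is an automorphism of this graph, so edge-transitivity implies arc-transitivity.

The next theorem is due to Kov\'acs and Li (see also \cite{LXZ}). We use the formulation in terms of connection sets given in \cite[Section~2]{KR}.

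\begin{thm}\label{K}
{\rm (\cite{K04,Li})}
Let $Z$ be a cyclic group and let $\cay(Z,S)$ be connected and arc-transitive. Then at least one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $S=Z\setminus\{1\}$.
\item $S$ is an orbit of a subgroup of $\aut(Z)$.
\item $S$ is a union of cosets of a subgroup $1<Y<Z$, and $\cay(Z/Y,S/Y)$ is connected and arc-transitive.
\item $Z=Y\times Y'$, where $|Y|>3$ and $|Y'|>1$ are coprime, and $S=(Y\setminus\{1\})S'$, where $S'\subseteq Y'$ and $\cay(Y',S')$ is connected and arc-transitive.
\end{enumerate}
\end{thm}

Two known consequences will be needed, and we include their short proofs.

\begin{lem}\label{circ}
Let $Z\ne1$ be a cyclic group and let $\cay(Z,S)$ be connected and edge-transitive.
\begin{enumerate}[{\rm (1)}]
\item $S$ contains a generator of $Z$.
\item If $|S|=3$, then $|Z|=4$ or $6$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): We use Theorem~\ref{K} and induction on $|Z|$. Case (a) is clear. In case (b) all elements of $S$ generate the same subgroup, which is $Z$ by connectedness. In case (c), $S$ contains a coset generating $Z/Y$, and such a coset contains a generator of $Z$. In case (d), multiply a generator of $Y$ by a generator of $Y'$ lying in $S'$.

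(2): Case (a) gives $|Z|=4$. As $|S|$ is odd, $S$ contains the unique involution of $Z$, which rules out (b). In case (c), $|Y|=3$ and $|Z/Y|=2$. In case (d) we would have $|Y|=4$ and $|Y'|=2$, and these are not coprime.
\end{proof}

\subsection{Group theory}
Our general reference for permutation groups is \cite{DM}. For $G\le\sym(\Omega)$ and $B\subseteq\Omega$, the setwise and pointwise stabilisers of $B$ are $G_{\{B\}}$ and $G_{(B)}$. The group induced by a group $X$ on an invariant set $B$ is $X^B$. If $C$ is cyclic and $m$ divides $|C|$, then $C_m$ is the subgroup of $C$ of order $m$.

We call $(G,C)$ a {\em bicirculant pair} on $\Omega$ if $G\le\sym(\Omega)$ is transitive and $C\le G$ is cyclic and semiregular with two orbits. The following observation is essentially in \cite[Section~3]{DGJ} and \cite[Section~4]{KR}.

\begin{lem}\label{blocks}
Let $C\le\sym(\Omega)$ be cyclic and semiregular with two orbits $U$ and $V$, and let $\B$ be a $C$-invariant partition of $\Omega$ into classes of size $\ell$. Then one of the following holds.
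\begin{enumerate}[{\rm (1)}]
\item $\B$ is the set of $C_\ell$-orbits.
\item $\ell=2m$ is even, $C$ is transitive on $\B$ with kernel $C_m$, and $B\cap U$ and $B\cap V$ are $C_m$-orbits for every $B\in\B$.
\end{enumerate}
\end{lem}
\begin{proof}
For $B\in\B$, each of $B\cap U$ and $B\cap V$ is empty or an orbit of $C_{\{B\}}$. If no class meets both $U$ and $V$, then $C_{\{B\}}=C_\ell$ for all $B$. If some class meets both, then its images under $C$ cover $\Omega$, and (2) follows.
\end{proof}

As in \cite{KR,K1}, we call $\B$ {\em cyclic} in case (1) and {\em non-cyclic} in case (2). A block system for $G$ is {\em minimal} if its blocks are minimal among the blocks with more than one point. We allow the system $\{\Omega\}$, which is minimal exactly when $G$ is primitive. If $B$ belongs to a minimal system, then $(G_{\{B\}})^B$ is primitive.

The following weak form of M\"uller's classification is enough for us; the full list for two orbits of equal length is reproduced in \cite[Section~2]{K1}.

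\begin{thm}\label{M}
{\rm (\cite[Theorem~3.3]{M})}
Let $(G,C)$ be a bicirculant pair on $2m\ge4$ points, with $G$ primitive. Then one of the following holds.
\begin{enumerate}[{\rm (1)}]
\item $G$ is almost simple and its socle is $2$-transitive. (The socle is $A_{2m}$, a group $\PSL(e,q)$, $M_{12}$, $M_{22}$ or $M_{24}$.)
\item $m=5$, and $G$ is $A_5$ or $S_5$ acting on the $2$-subsets of a $5$-set.
\item $m=2$, and $G=A_4$ or $S_4$.
\item $m=4$, and $G=\AGL(3,2)$.
\item $m=8$, and $G$ has a regular normal subgroup isomorphic to $\Z_2^4$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-M}
In the situation of Theorem~\ref{M}, let $C\le N\trianglelefteq G$. Then $N$ is of one of the following types.
\begin{enumerate}[{\rm (a)}]
\item $N$ is $2$-transitive.
\item $m=5$, and $N$ is $A_5$ or $S_5$ acting on the $2$-subsets of a $5$-set.
\item $m=8$, and $N$ is primitive with a regular normal subgroup isomorphic to $\Z_2^4$.
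\item $m=2$, $N\cong\Z_2^2$ is regular, and $G=A_4$ or $S_4$.
\end{enumerate}
\end{cor}
\begin{proof}
In every case the socle of $G$ is its unique minimal normal subgroup, so it lies in $N$. This deals with cases (1)--(3). In case (4), $N$ has an element of order $4$, and so $N=G$.

In case (5), write $G=E\rtimes G_0$ and $N=E\rtimes N_0$, where $E\cong\Z_2^4$. Since $G_0$ is irreducible on $E$, Clifford's theorem shows that $E$ is a completely reducible $N_0$-module. Represent a generator $c$ of $C$, which is an affine map, by a $5\times5$ matrix over $\mathbb{F}_2$. Then $(c-1)^8=0\ne(c-1)^4$, so this matrix has a single Jordan block. Hence so does the linear part of $c$, which belongs to $N_0$. Thus $E$ is also indecomposable as an $N_0$-module. It is therefore irreducible, and $N$ is primitive.
\end{proof}

\section{The correlation of two points}\label{sec:omega}
In this section and the next, $(G,C)$ is a bicirculant pair on $\Omega$, $|C|=n$, and $U$ and $V$ are the $C$-orbits. Let $f$ be the function equal to $1$ on $U$ and to $-1$ on $V$. For $g\in G$, put $f_g(x)=f(x^g)$.

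\begin{defi}
For $X\le G$, the {\em correlation} of $x,y\in\Omega$ with respect to $X$ is
$$
\omega_X(x,y)=\frac1{|X|}\sum_{g\in X}f(x^g)f(y^g).
$$
\end{defi}

The function $\omega_X$ is symmetric and $X$-invariant, with values in $[-1,1]$. If $g_1X,\dots,g_tX$ are the left cosets of $X$ in $G$, then
\begin{equation}\label{eq:cosets}
\omega_G(x,y)=\frac1t\sum_{i=1}^t\omega_X(x^{g_i},y^{g_i}).
\end{equation}
For $x\ne y$, let $\G_{xy}$ be the graph on $\Omega$ with edge set $\{x,y\}^G$. As $g$ runs over $G$, the pair $\{x^g,y^g\}$ runs over each edge equally often. Hence
\begin{equation}\label{eq:mean}
\omega_G(x,y)\ \text{is the mean value of $\omega_X$ on the arcs of $\G_{xy}$.}
\end{equation}

Let $W_G\le\Q^\Omega$ be the span of the functions $f_g$, $g\in G$, and let $P_G$ be the matrix of the orthogonal projection onto $W_G$. This matrix is symmetric, and $P_G(x^g,y^g)=P_G(x,y)$ for $g\in G$. The proof of part (2) below is the standard calculation for representations of graphs in eigenspaces (cf.~\cite{Go}).

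\begin{lem}\label{omega}
Let $x,y\in\Omega$.
\begin{enumerate}[{\rm (1)}]
\item If $x\ne y$ and $\G_{xy}$ has valency $d$ and inner valency $r$, then $\omega_G(x,y)=(2r-d)/d$.
\item $\omega_G(x,y)=P_G(x,y)/P_G(x,x)$.
\item If $\B$ is a cyclic block system for $G$, then $(G^\B,C^\B)$ is a bicirculant pair on $\B$, and $\omega_G(x,y)=\omega_{G^\B}(B,B')$, where $x\in B\in\B$ and $y\in B'\in\B$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): The proportion of arcs lying inside $U$ or $V$ is $r/d$. Apply \eqref{eq:mean} with $X=1$.

(2): We may assume that $x\ne y$. The adjacency matrix $A$ of $\G_{xy}$ satisfies $Af=(2r-d)f$ and commutes with $G$, so $AP_G=(2r-d)P_G$. Since $P_G$ is constant on the arcs, comparing the $(x,x)$-entries gives $d\,P_G(x,y)=(2r-d)P_G(x,x)$. Finally, $P_G(x,x)=\dim W_G/(2n)\ne0$.

(3): This follows from Lemma~\ref{blocks}(1), as $f$ is constant on each block.
\end{proof}

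For blocks of size $2$ the correlation is, up to sign, a normalised trace, and this leads to our first estimate.

\begin{prop}\label{size2}
Suppose that $G$ has a non-cyclic block system $\B$ with blocks of size $2$, and that $\G_{xy}$ is connected. Then $|\omega_G(x,y)|=1$ or $|\omega_G(x,y)|\le1/3$.
\end{prop}
\begin{proof}
The case $n=1$ is trivial, so let $n>1$. Write $W=W_G$ and $P=P_G$. The permutation $\tau$ that swaps the two points of every block commutes with $G$ and negates $f$. Hence $h(w^\tau)=-h(w)$ for all $h\in W$ and $w\in\Omega$. It follows that
$$
P(w^\tau,w')=P(w,(w')^\tau)=-P(w,w'),
$$
so $|P(w,w')|$ depends only on the blocks containing $w$ and $w'$.

The graph $\G_{xy}/\B$ is connected and edge-transitive, and $C$ is regular on its vertices. By Lemma~\ref{circ}(1), some generator $\rho$ of $C$ maps every block to an adjacent block. Thus $|P(w,w^\rho)|=|P(x,y)|$ for all $w$. Moreover, $P(w,w^\rho)$ does not depend on $w$, since $\la C,\tau\ra$ is abelian and transitive and preserves $P$. The trace of $\rho$ on $W$ is therefore $2nP(w,w^\rho)$, while $\dim W=2nP(w,w)$.

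Restriction to $U$ embeds $W$ in the regular $\Q C$-module. So the characteristic polynomial of $\rho$ on $W$ is a product of distinct cyclotomic polynomials $\Phi_m$, $m\in M$, and $1\in M$ because $f\in W$. Lemma~\ref{omega}(2) now gives
\begin{equation}\label{eq:mobius}
|\omega_G(x,y)|=\frac{\left|\sum_{m\in M}\mu(m)\right|}{\sum_{m\in M}\varphi(m)},
\end{equation}
where $\mu$ and $\varphi$ are the functions of M\"obius and Euler.

Suppose that this number lies strictly between $1/3$ and $1$. The quantity $-3\mu(m)-\varphi(m)$ equals $-4,2,1$ for $m=1,2,3$, and is negative for all other $m$. Its sum over $M$ is thus negative, so \eqref{eq:mobius} forces
$$
\sum_{m\in M}\bigl(3\mu(m)-\varphi(m)\bigr)>0.
$$
Here the summand equals $2,1,-1,-2$ for $m=1,6,10,4$, and is at most $-3$ otherwise. Hence $M\subseteq\{1,4,6,10\}$. For $M=\{1\}$ and $M=\{1,4\}$ the value of \eqref{eq:mobius} is $1$ and $1/3$, so $M$ contains $6$ or $10$.

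Fix $u\in U$ and $g\in G$, and consider the sequence $h(j)=f_g(u^{\rho^j})$, $j\in\Z$, whose terms are $\pm1$. Write
$$
h=c+h_4+h_6+h_{10},
$$
where $c$ is constant and $h_m$ is a linear combination of the sequences $(\zeta^j)_j$ with $\zeta$ a primitive $m$th root of unity. Then
\begin{equation}\label{eq:signs}
h(j)-h(j+30)=2h_4(j)\quad\text{and}\quad\sum_{i=0}^{14}h(j+4i)=15\bigl(c+h_4(j)\bigr).
\end{equation}
By the first equation, $h_4(j)\in\{0,h(j)\}$ for every $j$. By the second, $c+h_4(j)\ne0$, because a sum of $15$ signs is odd.

Assume that $h_4(j)\ne0$ for some $j$. Then $h(j+4i)=h_4(j)$ for all $i$, and \eqref{eq:signs} gives $c=0$. It follows that $h_4$ vanishes nowhere, so $h=h_4$. Assume next that $h_4=0$. Then $h(j)+h(j+15)=2c\ne0$ for all $j$, so $h=c$. In both cases $h_6=h_{10}=0$. As the functions $f_g$ span $W$, neither $6$ nor $10$ lies in $M$, a contradiction.
\end{proof}

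\section{The kernel of a minimal block system}\label{sec:kernel}
Let $\B$ be a minimal block system for $G$, assumed to be non-cyclic with blocks of size $2m\ge4$, and let $K$ be the kernel of $G$ on $\B$. By Lemma~\ref{blocks}, $C_m\le K$. For $B\in\B$ we may therefore apply Corollary~\ref{cor-M} to the normal subgroup $K^B$ of $(G_{\{B\}})^B$. The groups $K^B$ are permutation isomorphic to one another, and we refer to their common type as the {\em type} of $K$. The aim of this section is the following estimate.

\begin{prop}\label{kernel}
Suppose that $K$ is of type {\rm (a)}, {\rm (b)} or {\rm (c)}. If $x,y\in\Omega$ and $K_x\ne K_y$, then $|\omega_K(x,y)|\le1/3$.
\end{prop}

Type (c) requires a lemma. Let $E\cong\Z_2^4$ act regularly on a set $B$, and let $\hat E$ be the group of characters of $E$. After a base point $x\in B$ is chosen, each $\chi\in\hat E$ gives a function $\chi_B\colon x^e\mapsto\chi(e)$ on $B$. Up to sign, $\chi_B$ is independent of $x$. A group normalising $E$ permutes the lines $\Q\chi_B$ in the same way as it permutes $\hat E$ by conjugation.

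\begin{lem}\label{16}
Let $(N,\la c\ra)$ be a bicirculant pair on a set $B$, where $N$ is primitive with a regular normal subgroup $E\cong\Z_2^4$. Let $h$ be equal to $1$ on one orbit of $c$ and to $-1$ on the other. Then $N$ has an orbit $X$ on $\hat E$ such that $|X|\ge9$ and $h$ is a linear combination of the functions $\chi_B$, $\chi\in X$.
\end{lem}
\begin{proof}
Regard $B$ as an affine space over $\mathbb{F}_2$. On the $5$-dimensional space of affine functions $B\to\mathbb{F}_2$, consider the operator $\delta\colon\xi\mapsto\xi\circ c+\xi$. As $c$ has order $8$, we have $\delta^8=0\ne\delta^4$. So there is a basis $\xi_0,\dots,\xi_4$ with $\delta\xi_0=0$ and $\delta\xi_i=\xi_{i-1}$ for $i\ge1$. The kernel of $\delta$ is spanned by $\xi_0$, so $\xi_0=1$, and $\xi_1,\dots,\xi_4$ are coordinates on $B$. The function $\xi_3+\xi_1\xi_2$ is non-constant, and it is $c$-invariant because
$$
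(\xi_3+\xi_2)+(\xi_1+1)(\xi_2+\xi_1)=\xi_3+\xi_1\xi_2.
$$
Therefore
$$
\pm h=(-1)^{\xi_3+\xi_1\xi_2}=\tfrac12(-1)^{\xi_3}\bigl(1+(-1)^{\xi_1}+(-1)^{\xi_2}-(-1)^{\xi_1+\xi_2}\bigr).
$$

Identify $\hat E$, written additively, with the affine functions modulo constants. The four characters occurring in $h$ form the $c$-orbit $\xi_3+\la\xi_1,\xi_2\ra$, and their sum is $0$. Let $X$ be the $N$-orbit containing them. Since $N$ is primitive, it is irreducible on $\hat E$. Hence $X$ spans $\hat E$, and the sum of all members of $X$, being fixed by $N$, is $0$. Choose $\eta\in X\setminus\la\xi_1,\xi_2,\xi_3\ra$. Its $c$-orbit has four elements, with sum $\delta^3\eta=\xi_1\ne0$. So these two $c$-orbits do not exhaust $X$, and $|X|\ge9$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kernel}]
Let $B$ and $B'$ be the blocks containing $x$ and $y$; they may coincide. Put $v=2m$, and let $h$ and $h'$ be the restrictions of $f$ to $B$ and $B'$. Both are vectors of signs with sum $0$. Let $A$ be the $B\times B'$ incidence matrix of the orbit $(x,y)^K$. All its row and column sums are equal to $k=|K_x:K_x\cap K_y|$. Since $K_x$ and $K_y$ are distinct and of the same order, $k\ge2$. Setting $\sigma=\|A^Th\|/\|h\|$, we get from the Cauchy--Schwarz inequality that
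\begin{equation}\label{eq:sigma}
|\omega_K(x,y)|=\frac{|h^TAh'|}{kv}\le\frac{\sigma}{k}.
\end{equation}

\noindent{\it Case 1.} $K$ is of type (a).
\medskip

By $2$-transitivity, $AA^T=(k-\lambda)I+\lambda J$, where $J$ is the all-one matrix and $\lambda(v-1)=k(k-1)$. Thus $\lambda\ge1$ and $\sigma^2=k-\lambda$. Also $(\det A)^2=k^2(k-\lambda)^{v-1}$ and $v$ is even, so $\sigma$ is an integer; this is Sch\"utzenberger's argument for symmetric designs \cite{S}. If $\sigma>k/3$, then $\sigma^2<k<3\sigma$, whence $(\sigma,k)=(1,2)$ or $(2,5)$. Then $\lambda=1$, and $v=3$ or $21$, although $v$ is even. So $\sigma\le k/3$, as required.
\medskip

In the two remaining cases we may assume that $K_{(B)}=K_{(B')}$. Indeed, these normal subgroups of $K$ have the same order. If they differ, then $K_{(B)}$ is non-trivial on $B'$, hence transitive on $B'$ by the primitivity of $K^{B'}$. Then $A=J$ and $\sigma=0$. From now on, therefore, $\bar K=K/K_{(B)}$ acts faithfully and primitively on both $B$ and $B'$.
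\medskip

\noindent{\it Case 2.} $K$ is of type (b).
\medskip

In both actions the point stabilisers are the normalisers of the Sylow $3$-subgroups of $\bar K$, so there is a $K$-equivariant bijection $\beta\colon B'\to B$. It maps $C_5$-orbits to $C_5$-orbits, and hence $\omega_K(x,y)=\pm\omega_K(x,\beta(y))$. Since $K_{\beta(y)}=K_y\ne K_x$, we have $\beta(y)\ne x$. The graph on $B$ with edge set $\{x,\beta(y)\}^K$ is the Petersen graph or its complement, and in either graph the $C_5$-orbits induce $5$-cycles. Lemma~\ref{omega}(1), applied to $K^B$ with $r=2$ and $d\in\{3,6\}$, gives $|\omega_K(x,y)|=1/3$.
\medskip

\noindent{\it Case 3.} $K$ is of type (c).
\medskip

The socle $E\cong\Z_2^4$ of $\bar K$ is regular on $B$ and on $B'$. So $(x,y)^K=\{(x^e,y^{te}):e\in E,\ t\in T\}$ for some $T\subseteq E$ with $|T|=k$. Take $x$ and $y$ as base points and put $\chi(T)=\sum_{t\in T}\chi(t)$. Then
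$$
A^T\chi_B=\chi(T)\chi_{B'}\quad\text{and}\quad AA^T\chi_B=\chi(T)^2\chi_B\qquad(\chi\in\hat E).
$$
As $AA^T$ commutes with $K^B$, the number $|\chi(T)|$ is constant on the orbit $X$ provided by Lemma~\ref{16}, and its value there is $\sigma$. In particular, $\sigma$ is an integer and $\sigma\equiv k\pmod 2$. Parseval's identity $\sum_\chi\chi(T)^2=16k$ yields
\begin{equation}\label{eq:parseval}
9\sigma^2\le k(16-k)\le64,
\end{equation}
so $\sigma\le2$.

If $\sigma>k/3$, then $k\ge2$ and the parity condition leave only $(\sigma,k)=(2,2)$ and $(2,4)$. The first pair violates \eqref{eq:parseval}. For $k=4$, the equality $|\chi(T)|=2$ is equivalent to $\chi(\prod_{t\in T}t)=-1$. This holds for at most $8$ characters, whereas $|X|\ge9$. Hence $\sigma\le k/3$, and \eqref{eq:sigma} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
We deduce Theorem~\ref{main} from the following statement about permutation groups, which is better suited to induction.

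\begin{thm}\label{main+}
Let $(G,C)$ be a bicirculant pair on $\Omega$. Then for all $x,y\in\Omega$, either $|\omega_G(x,y)|=1$ or $|\omega_G(x,y)|\le1/3$.
\end{thm}

The next three lemmas describe a smallest counterexample.

\begin{hypo}\label{hypo}
$(G,C)$ is a bicirculant pair on $\Omega$ for which Theorem~\ref{main+} fails, with $|\Omega|$ as small as possible. The points $a,b\in\Omega$ satisfy $1/3<|\omega|<1$, where $\omega=\omega_G(a,b)$, and $\G=\G_{ab}$. Finally, $\B$ is a minimal block system for $G$, and $K$ is the kernel of $G$ on $\B$.
\end{hypo}

\begin{lem}\label{connected}
Assuming Hypothesis~\ref{hypo}, $\G$ is connected and $\B$ is non-cyclic.
\end{lem}
\begin{proof}
The components of $\G$ form a block system for $G$. Since $\omega\ne1$, some edge joins $U$ and $V$, so this system is non-cyclic. Let $\Delta$ be the component containing $a$. By Lemma~\ref{blocks}, $G_{\{\Delta\}}$ and $C_{\{\Delta\}}$ induce a bicirculant pair on $\Delta$. The group $G_{\{\Delta\}}$ is transitive on the edges of the component, which has the same valency and inner valency as $\G$. By Lemma~\ref{omega}(1) this pair is again a counterexample, so $\Delta=\Omega$. If $\B$ were cyclic, then Lemma~\ref{omega}(3) would give a smaller counterexample.
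\end{proof}

\begin{lem}\label{Klein}
Assuming Hypothesis~\ref{hypo}, the blocks in $\B$ have size $4$, and $K\cong\Z_2^2$ acts regularly on each of them. Moreover, $G$ permutes the three involutions of $K$ transitively by conjugation.
\end{lem}
\begin{proof}
By Lemma~\ref{connected} and Proposition~\ref{size2}, the blocks have size at least $4$, so $K$ has one of the types (a)--(d). Suppose that $K_a=K_b$. As $K\trianglelefteq G$, the two ends of any edge have the same stabiliser in $K$, and connectedness shows that $K$ is semiregular. Then $K$ is of type (d), and all the assertions follow.

Suppose now that $K_a\ne K_b$, so that $K_x\ne K_y$ for every arc $(x,y)$ of $\G$. By Proposition~\ref{kernel} and \eqref{eq:mean}, $K$ is again of type (d). Thus $K_x=K_{(B)}$ and $K/K_{(B)}\cong\Z_2^2$ whenever $x\in B\in\B$. Let $\Lambda_B$ be the set of the three non-trivial homomorphisms $K\to\{\pm1\}$ that are trivial on $K_{(B)}$. The kernels of any two of them intersect in $K_{(B)}$. Hence $|\Lambda_B\cap\Lambda_{B'}|\le1$ if there is an arc from $B$ to $B'$.

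Let $\psi_B\in\Lambda_B$ have kernel $K_{(B)}C_2$. Since $B\cap U$ and $B\cap V$ are $C_2$-orbits, we have $f(x^g)=\psi_B(g)f(x)$ for $x\in B$ and $g\in K$. By the orthogonality of characters, $\omega_K(x,y)=0$ for $x\in B$ and $y\in B'$, unless $\psi_B=\psi_{B'}$.

Fix $B$. For $\psi\in\Lambda_B$, consider the set of arcs that start in $B$ and end in a block $B'$ with $\psi\in\Lambda_{B'}$. These three sets are pairwise disjoint. They have the same size, because $G_{\{B\}}$ induces $A_4$ or $S_4$ on $B$ and is therefore transitive on $\Lambda_B$. Every arc from $B$ on which $\omega_K$ is non-zero belongs to the set for $\psi_B$. So $\omega_K$ vanishes on at least two thirds of the arcs of $\G$, and \eqref{eq:mean} gives $|\omega|\le1/3$, a contradiction.
\end{proof}

Let $H$ be the centraliser of $C_2$ in $G$. As $C_2\le K$, Lemma~\ref{Klein} shows that $|G:H|=3$. The group $H$ contains $KC$, so it is transitive, and $(H,C)$ is a bicirculant pair. Let $g_1H=H$, $g_2H$ and $g_3H$ be its left cosets, and put
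$$
\omega_i(x,y)=\omega_H(x^{g_i},y^{g_i})\qquad(i=1,2,3).
$$
The group $G$ permutes these functions as it permutes the cosets. The $C_2$-orbits form a cyclic block system for $H$. So \eqref{eq:cosets}, Lemma~\ref{omega}(3) and the minimality of $|\Omega|$ give
\begin{equation}\label{eq:three}
\omega_G=\tfrac13(\omega_1+\omega_2+\omega_3),\qquad |\omega_i(x,y)|\in[0,\tfrac13]\cup\{1\}.
\end{equation}

Write $x\sim_i y$ if $|\omega_i(x,y)|=1$. This means that $f(x^g)f(y^g)$ is constant as $g$ runs over $g_iH$, so $\sim_i$ is an equivalence relation. Let $\pi_i$ be the corresponding partition of $\Omega$. Then $H$ preserves $\pi_1$, and $G$ permutes $\pi_1,\pi_2,\pi_3$ transitively. In particular, all their classes have the same size.

For $\kappa\in K$ and $w\in\Omega$, the product $f(w)f(w^\kappa)$ is $1$ if $\kappa\in C_2$ and $-1$ otherwise. Since $H$ normalises both $K$ and $C_2$, it follows that $x\sim_1x^\kappa$ for all $x$. So the classes of $\pi_1$, and hence those of $\pi_2$ and $\pi_3$, are unions of blocks from $\B$.

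\begin{lem}\label{partitions}
Assuming Hypothesis~\ref{hypo}, every edge of $\G$ lies in a class of exactly one of $\pi_1,\pi_2,\pi_3$, and $\pi_1$ has $2$ or $3$ classes.
\end{lem}
\begin{proof}
Since $|\omega|>1/3$, it follows from \eqref{eq:three} that every edge lies in a class of at least one $\pi_i$. We proceed in three steps.
\medskip

\noindent{\it Step 1.} The partitions $\pi_1,\pi_2,\pi_3$ are pairwise distinct.
\medskip

If two of them coincide, then all three do, as $G$ permutes them transitively. Then every edge lies in a class of this common partition, which has only one class because $\G$ is connected. Thus $\omega_i(a,b)=\pm1$ for each $i$, and $|\omega|\in\{1/3,1\}$, contrary to the hypothesis.
\medskip

\noindent{\it Step 2.} There is a block system $\D$ for $G$ such that each class of each $\pi_i$ is a union of two blocks from $\D$. No two of the $\pi_i$ have a class in common.
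\medskip

Regard the $\pi_i$ as partitions of $\B$, with classes of size $\ell$, say. The group $Z=C^\B$ is cyclic and regular, so the only $Z$-invariant partition of $\B$ with classes of size $\ell$ is the orbit partition of the subgroup of order $\ell$. This partition is $\pi_1$. By Step~1, a generator of $Z$ must interchange $\pi_2$ and $\pi_3$. Hence $Z$ has a subgroup $Z^+$ of index $2$, which preserves all three partitions and is semiregular on $\B$ with two orbits.

Apply Lemma~\ref{blocks} to $Z^+$ and $\pi_i$, where $i=2$ or $3$. Case (1) would give $\pi_i=\pi_1$. So $Z^+$ is transitive on the classes of $\pi_i$, and each class is a union of two orbits of the subgroup $Y\le Z$ of order $\ell/2$. Each class of $\pi_1$ is a union of two $Y$-orbits as well. If $\pi_i$ shared a class with $\pi_j$ for some $j\ne i$, then the transitivity of $Z^+$ on $\pi_i$ would force $\pi_i=\pi_j$. Thus no two of the partitions have a class in common, and their coarsest common refinement is the set of $Y$-orbits. This refinement is therefore $G$-invariant, and we let $\D$ be the corresponding block system on $\Omega$.
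\medskip

\noindent{\it Step 3.} Completion of the proof.
\medskip

By Step~2, the $\pi_i$ define three pairwise disjoint perfect matchings on $\D$. Their union is a cubic graph $\Sigma$. The group $G$ is transitive on the edges of $\Sigma$, since it permutes the matchings transitively and $H$ is transitive on the classes of $\pi_1$. Also, $C$ induces a regular cyclic group on $\D$.

No edge of $\G$ lies inside a block from $\D$, for otherwise every edge would, and $\G$ would be disconnected. So each edge of $\G$ projects to an edge of $\Sigma$, and lies in a class of exactly one $\pi_i$. It also follows that $\Sigma$ is connected. By Lemma~\ref{circ}(2), $|\D|=4$ or $6$, and $\pi_1$ has $|\D|/2$ classes.
\end{proof}

We can now finish the proofs.

\begin{proof}[Proof of Theorem~\ref{main+}]
Suppose that the theorem is false, and assume Hypothesis~\ref{hypo}. Let $Q_1,\dots,Q_q$ be the classes of $\pi_1$. By Lemma~\ref{partitions}, $q\in\{2,3\}$. Let $e_j$ be the function that agrees with $f$ on $Q_j$ and vanishes elsewhere, and let $L$ be the $\Q$-span of $e_1,\dots,e_q$. By the definition of $\sim_1$, each $f_g$ with $g\in H$ agrees with $f$ or $-f$ on each $Q_j$. Hence $W_H\le L$.

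A generator of $C$ permutes $e_1,\dots,e_q$ cyclically. As $q$ is prime, $L/\Q f$ is an irreducible $\Q C$-module, so $W_H=\Q f$ or $W_H=L$. In the first case $f_g=\pm f$ for all $g\in H$, which would mean that $q=1$. Thus $W_H=L$. The functions $e_j$ have disjoint supports, so $P_H(x,y)=0$ whenever $x$ and $y$ lie in different classes of $\pi_1$. By Lemma~\ref{omega}(2), $\omega_H$ takes only the values $0$ and $\pm1$, and so does each $\omega_i$.

According to Lemma~\ref{partitions}, exactly one of the numbers $\omega_i(a,b)$ is $\pm1$. The other two are then $0$, and \eqref{eq:three} gives $|\omega|=1/3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G=\aut(\G)$, and let $\{x,y\}$ be an edge with both ends in the same orbit of $\rho$. Every vertex lies on an edge, and $G$ maps that edge to $\{x,y\}$, so $G$ is vertex-transitive. Hence $\G$ is regular, $(G,\la\rho\ra)$ is a bicirculant pair, and $\G=\G_{xy}$. We have $r>0$ by assumption and $r<d$ by connectedness. Lemma~\ref{omega}(1) and Theorem~\ref{main+} therefore give $|2r-d|\le d/3$, which is the assertion.
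\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
A graph in $\F(d)$ has inner valency $2$. It is connected, because one orbit induces a cycle and every vertex of the other orbit has $d-2\ge1$ neighbours on that cycle. If it is edge-transitive, then $d\le6$ by Theorem~\ref{main}. Conversely, the Petersen graph, the octahedron, $K_6$ and the complement of the Petersen graph are edge-transitive members of $\F(d)$ for $d=3,4,5$ and $6$. This proves (1). In (2) we must now have $d=6$, and for that valency the statement is \cite[Theorem~1.2]{K1}.
\end{proof}

\end{document}
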